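\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kl}[2]{\mathrm{D}(#1\|#2)}
\newcommand{\nb}{\mathrm{e}}
\newcommand{\simplex}{\mathcal{P}}
\newcommand{\Cno}{\underline{C}}

\begin{document}

\title{A Pointwise Proof of the Yang--Chen Bounds on Relative Entropy and of the Universal Threshold for Binary-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the sharp bounds, due to Yang and Chen, on $\kl{v}{u}/\kl{w}{u}$ for three collinear probability distributions $u$, $v$, $w$.
The bounds are shown to hold coordinate by coordinate, because one explicit function of a real variable is first convex and then concave.
The argument uses no integration and is the same for every order of the three points on their line.
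The tightness of the bounds, and the exact noise level beyond which causal state information is useless to the encoder of a binary-input channel, are then derived from convexity and a single two-point estimate.
\end{abstract}

\section{Introduction}

Xu, Chen, Weissman, and Zhang \cite[Theorem~3]{xu} studied binary-input channels whose state is known to the decoder and is observed causally by the encoder through a side channel.
They proved that the observation does not increase capacity once the noise measure \eqref{gamma} of the side channel reaches $1-\nb^{-1}$, and they asked for the best constant.
Yang and Chen \cite{yc} found it to be $T\approx0.325176$.
Their solution rests on sharp bounds for the ratio of two relative entropies along a line segment; extremal results on these bounds are the subject of the sequel \cite{yc2}.

The proof in \cite{yc}, the only one known to us, writes the relative entropies as integrals against a monotone weight.
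It truncates the weight, finds the sign pattern of a kernel for each of three orders of the points, and applies a comparison lemma obtained from Fubini's theorem.
Tightness comes from an $L^1$ stability version of that lemma.
The whole development uses fifteen auxiliary results.

We replace this by one scalar inequality, proved with Rolle's theorem.
Comparing divergences term by term, and testing sharpness on two-point distributions, is the method of functional domination developed by Sason and Verd\'u \cite[Theorem~1]{sv}.
It is available here because relative entropies between mixtures are $f$-divergences \cite[Theorem~III.1]{melbourne}.
That method leaves a scalar extremal problem to be solved, and our contribution is a choice of variable in which the solution takes a few lines.
No result is imported except the standard facts in Remark~\ref{capacity}.

We use natural logarithms, with $0\ln0=0$.
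We write $\simplex_n$ for the set of probability vectors of length $n$, and $\wedge$, $\vee$ for minimum and maximum.
For $t\in[0,1]$, put
\begin{equation}
\xi_s(t):=\begin{cases}
(1-t)\ln\frac{1-t}{1-s}+t-s &\text{if $0\le s<1$},\\
1-t &\text{if $s=1$}.
\end{cases}
\label{xi}
\end{equation}
This is positive for $t\ne s$ (Proposition~\ref{xi.property}).
Call $(a,b,c)\in[0,1]^3$ \emph{admissible} if $c<b$ and $a\notin\{b,c\}$, and for such a triple set
\[
\rho_+(a,b,c):=\frac{\xi_a(b)}{\xi_a(c)},
\quad
\rho_-(a,b,c):=\frac{\xi_{1-a}(1-b)}{\xi_{1-a}(1-c)}.
\]
In the notation of \cite{yc}, these are $\rho(a,b,c)$ and $1/\rho(1-a,1-c,1-b)$.
Given $\alpha,\beta\in\simplex_n$, we write
\[
z(t)=t\alpha+(1-t)\beta,\quad (u,v,w)=(z(a),z(b),z(c)).
\]

We prove all three theorems of \cite{yc}, which are as follows.

\begin{theorem}\label{ratio}
Let $(a,b,c)$ be admissible, and let $\kl{v}{u}$ and $\kl{w}{u}$ be positive and finite.
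Their ratio $r=\kl{v}{u}/\kl{w}{u}$ satisfies
\begin{equation}
\rho_-(a,b,c)<r<\rho_+(a,b,c).
\label{bounds}
\end{equation}

These inequalities can be solved for any one parameter $\tau\in\{a,b,c\}$, with $r$ and the other two held fixed.
Let $K$ be the interval of Table~\ref{branches} containing $\tau$, and let $\tau_\pm$ be the point of $K$ where $\rho_\pm=r$.
If there is none, set $\tau_\pm=-\infty$ or $+\infty$ according as $|\rho_\pm-r|$ increases or decreases on $K$.
Then \eqref{bounds} is equivalent to
\begin{equation}
\begin{cases}
\tau_+<\tau<\tau_- &\text{in the rows marked $\uparrow$},\\
\tau_-<\tau<\tau_+ &\text{in the rows marked $\downarrow$}.
\end{cases}
\label{solved}
\end{equation}
\end{theorem}

\begin{table}[t]
\centering
\caption{Direction of $\rho_\pm$ on $K$ and limits at the ends of $K$ (rows with empty $K$ are ignored)}
\label{branches}
\renewcommand{\arraystretch}{1.2}
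\begin{tabular}{ccccc}
\hline
$\tau$ & $K$ & & left end & right end\\
\hline
$a$ & $[0,c)$ & $\uparrow$ & $\rho_\pm(0,b,c)$ & $\infty$\\
$a$ & $(c,b)$ & $\downarrow$ & $\infty$ & $0$\\
$a$ & $(b,1]$ & $\uparrow$ & $0$ & $\rho_\pm(1,b,c)$\\
$b$ & $(c,a)$ & $\downarrow$ & $1$ & $0$\\
$b$ & $(a\vee c,1]$ & $\uparrow$ & $0$ if $a>c$, else $1$ & $\rho_\pm(a,1,c)$\\
$c$ & $(a,b)$ & $\downarrow$ & $\infty$ & $1$\\
$c$ & $[0,a\wedge b)$ & $\uparrow$ & $\rho_\pm(a,b,0)$ & $\infty$ if $a<b$, else $1$\\
\hline
\end{tabular}
\end{table}

Row by row, \eqref{solved} describes the sets called $I_{1,\uparrow12}$, $I_{1,\downarrow}$, $I_{1,\uparrow21}$, $I_2$, $I_3$ in \cite{yc}, followed by the reflected forms of $I_2$ and $I_3$.

\begin{theorem}\label{tight}
Let $n\ge2$ and let $(a,b,c)$ be admissible.
The supremum of $r$ over the pairs $(\alpha,\beta)$ allowed in Theorem~\ref{ratio} is $\rho_+(a,b,c)$.
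Indeed, $r\to\rho_+(a,b,c)$ as $\delta\to0^+$ along
\begin{equation}
\begin{split}
\alpha&=(1-\delta f(\delta),\delta f(\delta),0,\ldots,0),\\
\beta&=(1-\delta,\delta,0,\ldots,0)
\end{split}
\label{family}
\end{equation}
whenever $0\le f(\delta)<1$ and $f(\delta)\to0$, with $f(\delta)>0$ if $a=1$.
\end{theorem}

The requirements that $n\ge2$, and that $f(\delta)>0$ if $a=1$, are implicit in \cite{yc}: without them $r$ is undefined.

\begin{theorem}\label{threshold}
Consider a memoryless channel $p_{Y|X,S}$ with input $X\in\{0,1\}$ and state $S\sim p_S$, and a side channel $p_{\tilde S|S}$, all on finite alphabets.
The decoder knows $S$.
Denote by $C$ the capacity when the encoder sees $\tilde S$ causally, and by $\Cno$ the capacity when it has no state information.
Let $T\approx0.325176$ be the unique root in $(0,1)$ of
\begin{equation}
T\ln T+(1-T)\ln(\nb-1)=0.
\label{T}
\end{equation}

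a) We have $C=\Cno$ whenever
\begin{equation}
\gamma:=\sum_{\tilde s}\min_s p_{\tilde S|S}(\tilde s|s)\ge T.
\label{gamma}
\end{equation}

b) Fix $\epsilon\in(0,T)$.
For $0<\delta<1/2$, let $S$ and $Y$ be binary, with $p_S(1)=\delta$ and
\[
p_{Y|X,S}(1|x,s)=\begin{cases}\delta&\text{if $x\ne s$},\\0&\text{if $x=s$}.\end{cases}
\]
Let the side channel output $S$ with probability $1-\epsilon$ and the erasure symbol $2$ with probability $\epsilon$, so that $\gamma=\epsilon$.
Then $C>\Cno$ for all small enough $\delta$.
\end{theorem}

\begin{remark}\label{capacity}
Two classical facts are used for Theorem~\ref{threshold}.
First, $\Cno$ is the capacity of the channel from $X$ to $(Y,S)$, and $C$ is the capacity of the channel whose input is a \emph{strategy}, that is, a map $\psi$ prescribing $X=\psi(\tilde S)$, and whose output is $(Y,S)$ (\cite{shannon}, \cite[eq.~(3)]{caire}).
Second, an input law $p$ with output law $q$ achieves the capacity of a finite channel $W$ if and only if, for some constant $R$, we have $\kl{W(\cdot|x)}{q}\le R$ for every $x$, with equality when $p(x)>0$.
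The capacity is then $R$ \cite[Theorem~4.5.1]{gallager}.
\end{remark}

Section~\ref{proof.ratio} proves Theorems~\ref{ratio} and \ref{tight}, Section~\ref{proof.threshold} proves Theorem~\ref{threshold}, and Section~\ref{conclusion} concludes.
The appendix records the elementary properties of $\xi_s$ and verifies Table~\ref{branches}.

\section{Proofs of Theorems~\ref{ratio} and \ref{tight}}
\label{proof.ratio}

For $x\ge-1$, let $\varphi(x)=(1+x)\ln(1+x)-x$.
Then $\varphi(0)=\varphi'(0)=0$ and $\varphi''(x)=1/(1+x)$, so $\varphi(x)>0$ for $x\ne0$.
For probability vectors $p$ and $q$ with all $q_i>0$,
\begin{equation}
\kl{p}{q}=\sum_i q_i\,\varphi\Bigl(\frac{p_i}{q_i}-1\Bigr).
\label{sum}
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{ratio}]
If $u_i=0$, then $v_i=0$ by finiteness, and the affine function $z_i$ vanishes identically.
We delete such coordinates.

We make two easy reductions, as in \cite{yc}.
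Swapping $\alpha$ and $\beta$ gives $u,w,v$ the parameters $1-a,1-c,1-b$ and turns the lower bound in \eqref{bounds} into the upper one, so only the upper bound needs proof.
If $a=1$, then $v=\rho_+w+(1-\rho_+)u$ with $0<\rho_+<1$, and $r<\rho_+$ by strict convexity of $\kl{\cdot}{u}$.

Now let $a<1$, and put
\[
x=\frac{a-b}{1-a},\qquad y=\frac{a-c}{1-a},\qquad \lambda_i=1-\frac{\alpha_i}{u_i}.
\]
Then $-1\le x<y$, $xy\ne0$, and $\rho_+=\varphi(x)/\varphi(y)$.
Since $u_i\lambda_i=(1-a)(\beta_i-\alpha_i)$, we have $v_i/u_i=1+\lambda_ix$ and $w_i/u_i=1+\lambda_iy$.
By \eqref{sum},
\begin{equation}
\rho_+\kl{w}{u}-\kl{v}{u}=\sum_i u_iG(\lambda_i),
\label{gap}
\end{equation}
where
\[
G(\lambda)=\rho_+\varphi(\lambda y)-\varphi(\lambda x).
\]
The function $G$ is continuous on the interval
\[
\Lambda=\{\lambda\le1\colon 1+\lambda x\ge0,\ 1+\lambda y\ge0\},
\]
which contains $[0,1]$ and every $\lambda_i$.
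It is smooth in the interior of $\Lambda$, which contains $0$.

Because $G(0)=G'(0)=G(1)=0$, two applications of Rolle's theorem give $\lambda_*\in(0,1)$ with $G''(\lambda_*)=0$.
Because $x<y$, the function
\[
(1+\lambda x)G''(\lambda)=\rho_+y^2\,\frac{1+\lambda x}{1+\lambda y}-x^2
\]
is strictly decreasing.
So $G$ is strictly convex to the left of $\lambda_*$ and strictly concave to the right.
On the left it lies above its tangent at $0$, which is the zero function.
On the right it lies above the chord from $G(\lambda_*)>0$ to $G(1)=0$.
Hence
\begin{equation}
G(\lambda)>0\quad\text{for all $\lambda\in\Lambda\setminus\{0,1\}$}.
\label{positive}
\end{equation}
As $\alpha$ and $u$ are distinct probability vectors, some $\lambda_i$ is negative.
Thus \eqref{gap} is positive, which proves \eqref{bounds}.

Finally, $\rho_+$ and $\rho_-$ are continuous and strictly monotone on $K$ (Proposition~\ref{rho.property}), and inverting them turns \eqref{bounds} into \eqref{solved}.
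\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{tight}]
Write $\eta=1-f(\delta)$, so that $\eta a<1$ and the pair \eqref{family} has $z_2(t)=\delta(1-\eta t)$.
Expand $\kl{z(t)}{z(a)}$ by \eqref{sum}.
The second coordinate contributes exactly $\delta\xi_{\eta a}(\eta t)$.
Since $\ln(1+x)\le x$ gives $\varphi(x)\le x^2$, the first contributes at most $\delta^2/(1-\delta)$.
Therefore
\begin{equation}
0\le\kl{z(t)}{z(a)}-\delta\,\xi_{\eta a}(\eta t)\le\frac{\delta^2}{1-\delta},
\label{two.point}
\end{equation}
and
\[
r=\frac{\xi_{\eta a}(\eta b)+O(\delta)}{\xi_{\eta a}(\eta c)+O(\delta)}.
\]
Let $\delta\to0$, so that $\eta\to1$.
If $a<1$, then $r\to\rho_+$ by continuity.
If $a=1$, divide the numerator and the denominator by $\ln\frac1{1-\eta}$; by \eqref{xi.limit} they tend to $1-b$ and $1-c$, and again $r\to\rho_+$.
The choice $f(\delta)=\delta$ is allowed for every $a$, so Theorem~\ref{ratio} shows that $\rho_+$ is the supremum.
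\end{IEEEproof}

\section{Proof of Theorem~\ref{threshold}}
\label{proof.threshold}

We keep the reduction to the optimality condition of Remark~\ref{capacity} from \cite{xu,yc}.
The convex combination in part~a) is a scalar form of the channel decomposition in \cite{yc}, and the strategy in part~b) is the one chosen there.

\begin{IEEEproof}
For $0<a<1$ and $0\le\epsilon\le1$, define
\begin{align*}
h(a,\epsilon)&:=\xi_a(1-\epsilon)-\xi_a(0)\\
&\phantom{:}=\epsilon\ln\epsilon+(1-\epsilon)\bigl(1+\ln(1-a)\bigr).
\end{align*}
Equation \eqref{T} says that $h(\nb^{-1},T)=0$, which is how $T$ is defined in \cite{yc}.
The function $h(\nb^{-1},\cdot)$ is strictly convex, is positive at $0$, and vanishes at $1$ with slope $1-\ln(\nb-1)>0$.
So it has exactly one zero $T$ in $(0,1)$, and it is positive on $[0,T)$.

If $\Cno=0$, the output law does not depend on the input in any state of positive probability, and $C=0$ too.
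Assume then that $\Cno>0$, as is the case in part~b).
Let $p_X$ achieve $\Cno$, let $a=p_X(1)\in(0,1)$, and put
\begin{align*}
q_s(t)&=t\,p_{Y|X=1,S=s}+(1-t)\,p_{Y|X=0,S=s},\\
F_s(t)&=\kl{q_s(t)}{q_s(a)}.
\end{align*}
Each $F_s$ is finite and convex on $[0,1]$.
By Remark~\ref{capacity},
\begin{equation}
\sum_s p_S(s)F_s(0)=\sum_s p_S(s)F_s(1)=\Cno.
\label{equalizer}
\end{equation}
Placing $p_X$ on the two constant strategies gives mutual information $\Cno$, so $C\ge\Cno$.
By Remark~\ref{capacity} again, equality holds if and only if every strategy $\psi$ satisfies
\begin{equation}
\sum_s p_S(s)F_s(t_s)\le\Cno,
\label{criterion}
\end{equation}
where $t_s=\Pr\{\psi(\tilde S)=1\mid S=s\}$.

By \eqref{equalizer}, Theorem~\ref{ratio} applies to $\alpha=p_{Y,S|X=1}$ and $\beta=p_{Y,S|X=0}$ with $b=1$, $c=0$, and $r=1$.
It gives $h(a,0)>0$, that is, $1-a>\nb^{-1}$.
Relabeling the inputs gives the other half of the familiar bound \cite{majani}, \cite[Theorem~2]{shulman}
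\begin{equation}
\nb^{-1}<a<1-\nb^{-1}.
\label{prior}
\end{equation}

a) Since $h(\cdot,T)$ is strictly decreasing, \eqref{prior} gives $h(a,T)<0$, and so $F_s(1-T)\le F_s(0)$.
Indeed, this is trivial if $F_s(1-T)=0$; otherwise both sides are positive, and Theorem~\ref{ratio} bounds their ratio by $\xi_a(1-T)/\xi_a(0)<1$.
By convexity, and by the same argument with the inputs relabeled,
\begin{equation}
\begin{aligned}
F_s(t)&\le F_s(0)&&\text{for $0\le t\le1-T$},\\
F_s(t)&\le F_s(1)&&\text{for $T\le t\le1$}.
\end{aligned}
\label{windows}
\end{equation}

Given a strategy $\psi$, let
\[
m_j=\sum_{\tilde s\colon\psi(\tilde s)=j}\min_s p_{\tilde S|S}(\tilde s|s),\qquad j=0,1.
\]
Then $m_0+m_1=\gamma\ge T$ and $m_1\le t_s\le1-m_0$.
Thus $t_s-m_1\in[0,1-T]$ and $t_s+m_0\in[T,1]$.
Convexity and \eqref{windows} yield
\begin{align*}
F_s(t_s)
&\le\frac{m_0}{\gamma}F_s(t_s-m_1)+\frac{m_1}{\gamma}F_s(t_s+m_0)\\
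&\le\frac{m_0}{\gamma}F_s(0)+\frac{m_1}{\gamma}F_s(1).
\end{align*}
The weights do not depend on $s$, so averaging over $s$ and using \eqref{equalizer} proves \eqref{criterion}.

b) Here $q_1(t)$ is the segment $z(t)$ of \eqref{family} with $f=0$, and $q_0(t)=q_1(1-t)$.
By \eqref{two.point}, uniformly in $a$ and $t$,
\begin{align*}
F_0(t)&=\delta\,\xi_{1-a}(1-t)+O(\delta^2),\\
F_1(t)&=\delta\,\xi_a(t)+O(\delta^2).
\end{align*}
Although $a$ depends on $\delta$, both $\xi$ terms stay bounded by \eqref{prior}.
As $p_S(1)=\delta$, the difference of the two sums in \eqref{equalizer} is
\[
0=\delta\,h(1-a,0)+O(\delta^2)=\delta(1+\ln a)+O(\delta^2).
\]
Hence $a\to\nb^{-1}$ as $\delta\to0$.
The strategy that sends $1$ exactly when $\tilde S=1$ has $t_0=0$ and $t_1=1-\epsilon$, so
\begin{align*}
\sum_s p_S(s)F_s(t_s)-\Cno
&=\delta\bigl(F_1(1-\epsilon)-F_1(0)\bigr)\\
&=\delta^2\bigl(h(\nb^{-1},\epsilon)+o(1)\bigr).
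\end{align*}
Since $\epsilon<T$, this is positive for small $\delta$.
Then \eqref{criterion} fails, and $C>\Cno$.
\end{IEEEproof}

\section{Conclusion}
\label{conclusion}

The bounds of Yang and Chen are averages of the scalar inequality \eqref{positive}, and both sharpness statements follow from the estimate \eqref{two.point}.
The equality cases also explain the extremal family.
For $a<1$, a coordinate contributes nothing to \eqref{gap} exactly when $\lambda_i\in\{0,1\}$, that is, when $\alpha_i=\beta_i$ or $\alpha_i=0$.
Two distinct probability vectors cannot satisfy this in every coordinate, but along \eqref{family} we have $\lambda_1\to0$ and $\lambda_2\to1$.

\appendices

\section{Properties of $\xi_s(t)$ and $\rho_\pm(a,b,c)$}

\begin{proposition}\label{xi.property}
The function $\xi_s$ is continuous on $[0,1]$ and vanishes at $s$.
It decreases strictly on $[0,s]$ and increases strictly on $[s,1]$.
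For $s<1$ it is strictly convex, and
\begin{equation}
\Bigl|\xi_s(t)-(1-t)\ln\frac1{1-s}\Bigr|\le2.
\label{xi.limit}
\end{equation}
\end{proposition}

\begin{IEEEproof}
The case $s=1$ is read off from \eqref{xi}.
For $s<1$, the derivative $\xi_s'(t)=\ln\frac{1-s}{1-t}$ is strictly increasing and vanishes at $s$.
The difference in \eqref{xi.limit} is $(1-t)\ln(1-t)+t-s$.
\end{IEEEproof}

\begin{proposition}\label{rho.property}
On each interval $K$ of Table~\ref{branches}, both $\rho_+$ and $\rho_-$ are continuous and strictly monotone functions of $\tau$, with the direction and the limits shown.
\end{proposition}

\begin{IEEEproof}
For $\tau=b$ only the numerator varies, and for $\tau=c$ only the denominator, so those rows restate Proposition~\ref{xi.property}.

Let $\tau=a<1$.
The chord slope $\sigma(t)=\xi_a(t)/(t-a)$ has the sign of $t-a$, and $\sigma(c)<\sigma(b)$ by strict convexity.
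From $\partial\xi_a(t)/\partial a=(a-t)/(1-a)$ we get
\[
(1-a)\frac{\partial\ln\rho_+}{\partial a}
=\frac1{\sigma(c)}-\frac1{\sigma(b)}
=\frac{\sigma(b)-\sigma(c)}{\sigma(b)\sigma(c)}.
\]
This has the sign of $(b-a)(c-a)$, as the table asserts.
Continuity at $a=1$ follows from \eqref{xi.limit}.
As $a$ tends to $b$ or to $c$, the corresponding one of $\xi_a(b)$, $\xi_a(c)$ tends to $0$ while the other stays away from $0$, which gives the limits $0$ and $\infty$.
The claims for $\rho_-$ follow from $\rho_-(a,b,c)=1/\rho_+(1-a,1-c,1-b)$.
\end{IEEEproof}

\end{document}
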